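# Limit laws for δ-records in the linear drift model: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_n$ count the δ-records among $X_1+c,\dots,X_n+cn$, where the $X_i$ are i.i.d. and $c>0$. Gouet, Lafuente, López and Sanz proved a law of large numbers when $EX^+<\infty$ and a central limit theorem when $E(X^+)^2<\infty$. Assuming only $xP(X>x)\to0$, we prove a law of large numbers, decide exactly when $N_n$ has a nondegenerate limit law, and identify the limit. In particular, the second moment is necessary for $\sqrt n$ fluctuations, but not for asymptotic normality. We also obtain Mittag-Leffler, exponential, Bessel hitting-time and Gaussian limits when $xP(X>x)$ has a positive finite limit.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. with distribution function $F$, and write $\bar F=1-F$. Fix $c>0$ and $\delta\in\mathbb R$, and put $Y_n=X_n+cn$. Define
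$$I_n=\mathbf 1\{Y_n>Y_k+\delta\text{ for all }1\le k<n\},\qquad N_n=\sum_{j\le n}I_j,\qquad p_n=EI_n,\qquad p=\lim p_n .$$

### Previous results

The theorem we improve is due to Gouet, Lafuente, López and Sanz [9, Theorem 5]. It assumes that $F$ has a density which is positive exactly on an interval, and that $p_2>0$. It states:

* If $EX^+<\infty$, then $N_n/n\to p>0$ almost surely.
* If $E(X^+)^2<\infty$, then $(N_n-np)/\sqrt n\Rightarrow N(0,\sigma^2)$ for some $\sigma^2\ge0$.

The case $\delta=0$ is due to Ballerini and Resnick [1]. It was extended to stationary noise in [2] and to random trends in [10], again with Gaussian limits on the scale $\sqrt n$. Borovkov [4] studied the associated Markov chains. I know of no earlier converse to these central limit theorems, and of no limit law for $N_n$ when $EX^+<\infty=E(X^+)^2$.

For tails of order $1/x$, de Haan and Verkade [11] found that the asymptotics of ordinary records depend on $c$, and [9, §4.2] finds three regimes for $p_n$ in certain Dagum models. I know [11] only through the accounts in [8, 9]. I claim no priority for any cases of Theorem 3 with $\delta=0$ that it contains.

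### Conventions

The law $F$ is arbitrary and may have atoms. We assume $0<p_2<1$, which excludes only the deterministic cases $N_n\equiv1$ and $N_n\equiv n$.

Replacing $(X,c,\delta)$ by $((X-m)/c,1,\delta/c)$ does not change $N_n$. We therefore assume that **$c=1$ and $0$ is a median of $X$**. Put
$$\mu(x)=E(X^+\wedge x)=\int_0^x\bar F,\qquad u(x)=e^{-\mu(x)},\qquad H(x)=E(X^+\wedge x)^2,$$
$$\mu=EX^+,\qquad S_n=\sum_{i\le n}X_i^+,\qquad M_n=\max_{i\le n}X_i^+,\qquad \theta=\lim_{x\to\infty}x\bar F(x).$$
Throughout, $\theta$ is assumed to exist and be finite. **Every law with $EX^+<\infty$ has $\theta=0$.**

For $\theta<1$ we show in §2 that $\kappa=\lim p_n/u(n)$ exists in $(0,\infty)$. When $\theta=0$ and $E(X^+)^2=\infty$, define, for large $n$,
$$b_n>0\ \text{ by }\ nH(b_n)=b_n^2,\qquad q_n=\kappa u(b_n),\qquad T_n=S_n-n\mu(b_n).$$
For $1\le\alpha<2$, let $Z_\alpha$ be the stable variable with
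$$\log Ee^{itZ_\alpha}=\Big(1-\frac\alpha2\Big)\int_0^\infty\big(e^{itx}-1-it(x\wedge1)\big)\,\alpha x^{-\alpha-1}\,dx .$$

### New results

**Theorem 1 (classification).** Suppose $\theta=0$. Then $N_n/(np_n)\to1$ in $L^k$ for every $k<\infty$. There exist $A_n$ and $B_n>0$ such that $(N_n-A_n)/B_n$ has a nondegenerate limit law **if and only if** one of the following holds.

* **(a)** $E(X^+)^2<\infty$. In this case $(N_n-np)/\sqrt n\Rightarrow N(0,\sigma^2)$, and $\sigma^2>0$.
* **(b)** $E(X^+)^2=\infty$ and $H$ is slowly varying. In this case $(N_n-np)/(pb_n)\Rightarrow N(0,1)$.
* **(c)** $\bar F$ is regularly varying of index $-\alpha$, with $1\le\alpha<2$. In this case $(N_n-nq_n)/(q_nb_n)\Rightarrow-Z_\alpha$. If $\alpha>1$, then also $(N_n-np)/(pb_n)\Rightarrow EZ_\alpha-Z_\alpha$.

If (a) fails, then $(N_n-A_n)/\sqrt n$ is not tight along any subsequence, whatever the constants $A_n$.

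The main step is the following approximation, which needs no regular variation.

**Theorem 2 (reduction to an i.i.d. sum).** Suppose $\theta=0$ and $E(X^+)^2=\infty$. Then $q_n\sim p_n$ and
$$N_n=q_n(n-T_n)+o_P\big(q_n(b_n+M_n)\big)=\kappa n\,e^{-S_n/n}+o_P\big(q_n(b_n+M_n)\big).\tag{1}$$
Let $A_n$ and $B_n>0$ be arbitrary. If one of
$$\frac{N_n/q_n-n-A_n}{B_n},\qquad\frac{-T_n-A_n}{B_n}$$
is tight along a subsequence, then along that subsequence $b_n=O(B_n)$ and their difference tends to $0$ in probability.

**Theorem 3 (tails of order $1/x$).**

* **(i)** If $0<\theta<1$, then $N_n/EN_n$ converges in law to the Mittag-Leffler distribution with moments $k!\,\Gamma(2-\theta)^k/\Gamma(1+k(1-\theta))$.
* **(ii)** Suppose $x\bar F(x)=1+(\beta+o(1))/\log x$ with $\beta\in\mathbb R$. If $\beta\le-1$, then $N_n/EN_n\Rightarrow\mathrm{Exp}(1)$. If $d=1+\beta>0$, then $N_n/(\log n)^2\Rightarrow\tau$, where
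$$Ee^{-z\tau}=\frac1{\Psi(z)},\qquad\Psi(z)=\sum_{j\ge0}\frac{\Gamma(d/2)\,(z/4)^j}{j!\,\Gamma(j+d/2)} .$$
* **(iii)** If $\theta>1$, then $EN_n\sim\frac\theta{\theta-1}\log n$ and
$$\frac{N_n-EN_n}{\sqrt{\log n}}\Rightarrow N\Big(0,\frac{\theta(\theta^2+1)}{(\theta-1)^3}\Big).$$

In (ii), $2\tau$ has the law of the time a $d$-dimensional Bessel process takes to go from $0$ to $1$.

Here are two examples, in the original units and valid for every $\delta$. For the Pareto tail $x^{-2}$, we get $(N_n-np)/\sqrt{n\log n}\Rightarrow N(0,p^2/c^2)$. For the Pareto tail $x^{-1}$ with $c=1$, an example studied in [9], the limit of $N_n/(\log n)^2$ has Laplace transform $1/\cosh\sqrt z$.

## 2. Preliminaries

Constants $C$ may depend on $F$ and $\delta$. We use Karamata's theorems and Potter's bounds [3, Chapter 1], together with three classical results.

**Efron–Stein inequality** [5, Theorem 3.1]. Let $Z$ and $Z^{(i)}$ be square-integrable functions of independent variables $X_1,\dots,X_n$, with $Z^{(i)}$ not depending on $X_i$. Then $\operatorname{Var}Z\le\sum_iE(Z-Z^{(i)})^2$.

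**Domains of attraction** [7, XVII.5]. Suppose $E(X^+)^2=\infty$. An affine normalization of $S_n$ has a nondegenerate limit if and only if $H$ is slowly varying (then put $\alpha=2$) or $\bar F$ is regularly varying of index $-\alpha\in(-2,0)$. In both cases $H$ is regularly varying of index $2-\alpha$. With our norming:

* $(S_n-n\mu)/b_n\Rightarrow N(0,1)$ if $\alpha=2$;
* $T_n/b_n\Rightarrow Z_\alpha$ if $1\le\alpha<2$;
* $(S_n-n\mu)/b_n\Rightarrow Z_\alpha-EZ_\alpha$ if $1<\alpha<2$.

**Martingale central limit theorem** [12, Corollary 3.1]. Let $d_j$ be square-integrable martingale differences and let $s_n\to\infty$. If $s_n^{-2}\sum_{j\le n}E(d_j^2\mid\mathcal F_{j-1})\to\sigma^2$ in probability and Lindeberg's condition holds, then $s_n^{-1}\sum_{j\le n}d_j\Rightarrow N(0,\sigma^2)$. This covers stationary ergodic differences, with $s_n=\sqrt n$ and $\sigma^2=Ed_1^2$.

Put $G(x)=P(X<x)$, $x_0=2|\delta|+2$, and
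$$\pi_m(x)=\prod_{j=1}^{m-1}G(x+j-\delta),\qquad\text{so that }\ p_m=E\pi_m(X).$$
Since $u(x)=\exp(-\int_0^x\bar F)$, the function $u$ is regularly varying of index $-\theta$.

**Lemma 4.** The limit $h(x)=\lim_m\pi_m(x)/u(m)$ exists and is nondecreasing in $x$. It satisfies $h(x)\sim1/u(x)$ as $x\to\infty$, and $P(h(X)>0)>0$. Uniformly in the indicated ranges,
$$\pi_m(x)=e^{O(1/x)}\,u(x+m)/u(x)\qquad(x\ge x_0,\ m\ge1),\tag{2}$$
$$\pi_m(x)\le C\,u(x^++m)/u(x^+),\qquad h(x)\le C/u(x^+)\qquad(x\in\mathbb R,\ m\ge1),\tag{3}$$
$$\pi_m(x)=e^{O(1/(x+m))}\,h(x)\,u(x+m)\qquad(x+m\ge x_0+1).\tag{4}$$

*Proof.* For $y\ge1$ we have $G(y)\ge1/2$, so $-\log G(y)=P(X\ge y)+O(y^{-2})$. Comparing a monotone sum with an integral gives $-\log\pi_m(x)=\int_x^{x+m}\bar F+O(1/x)$, which is (2). The first bound in (3) follows, using $\pi_m(x)\le\pi_m(x_0)$ for $x<x_0$.

Next, $\pi_{m+k}(x)=\pi_m(x)\,\pi_{k+1}(x+m-1)$. By (2), uniformly in $k\geq 0$,
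$$\frac{\pi_{m+k}(x)}{u(x+m+k)}=e^{O(1/(x+m))}\,\frac{\pi_m(x)}{u(x+m)} .$$
Hence $h(x)$ exists, (4) holds, and $h(x)>0$ whenever $G(x+1-\delta)>0$. Since $p_2>0$, we get $P(h(X)>0)>0$. The other claims about $h$ follow by letting $m\to\infty$. ∎

If $\theta<1$, then $E[1/u(X^+)]<\infty$, because $X^+$ has all moments of order less than $1$. Dominated convergence gives
$$p_m\sim\kappa u(m),\qquad\kappa=Eh(X)\in(0,\infty).\tag{5}$$
In particular, $p=\kappa e^{-\mu}>0$ when $\mu<\infty$.

**Lemma 5.** Let $0=n_0<n_1<\dots<n_k$ and $m_i=n_i-n_{i-1}$. Let $\xi_1,\dots,\xi_k$ be independent copies of $X$, let $\xi_0=-\infty$, and put
$$P_a=E\prod_{i=1}^k\pi_{m_i}(\xi_i)\,\mathbf 1\{\xi_i+m_i>\xi_{i-1}+a\}.$$
Then $P_{\delta^+}\le E[I_{n_1}\cdots I_{n_k}]\le P_\delta\le p_{m_1}\cdots p_{m_k}$.

*Proof.* Take $\xi_i=X_{n_i}$. Then $P_a$ is the probability that each $Y_{n_i}$ exceeds $Y_j+\delta$ for $n_{i-1}<j<n_i$ and, if $i\ge2$, exceeds $Y_{n_{i-1}}+a$. For $a=\delta$ these conditions are necessary for all the $n_i$ to be δ-record times. For $a=\delta^+$ they are sufficient by induction on $i$, since $Y_j+\delta<Y_{n_{i-1}}<Y_{n_i}$ for $j<n_{i-1}$. The last inequality follows by dropping the indicators. ∎

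## 3. Proof of Theorem 2

The idea is that a large value $X_i$ suppresses δ-records for about $X_i$ steps, and so costs about $q_nX_i$ of them. We apply the Efron–Stein inequality to the count with this cost added back.

Write $b=b_n$, $q=q_n$ and $H_n=H(b)$. All limits are as $n\to\infty$, and $u$ is now slowly varying.

### Step 1. Scales

We have $H(x)=2\int_0^xy\bar F(y)\,dy=o(x)$ and $H(x)\to\infty$. Therefore
$$\sqrt n=o(b),\qquad b=o(n),\qquad H_n=o(b),\qquad n\bar F(b)\le1 .$$
Let $K(x)=E[(X^+)^2u(X^+);X\le x]$. Since $x^2u(x)\le\int_0^x2yu(y)\,dy$,
$$K(x)\le\int_0^x2y\bar F(y)u(y)\,dy=o(xu(x)).$$
So we can choose integers $r=r_n$, with $r/H_n\to\infty$ slowly enough that
$$r\le\min(b,H_n^2),\qquad K(r)=o(H_nu(r)).\tag{6}$$

Now $\int_r^b\bar F\le H_n/(2r)\to0$. With $\varepsilon_n=\sup_{x\ge b}x\bar F(x)\to0$, we also have $\int_b^n\bar F\le\int_0^1\min(1,\varepsilon_n/t)\,dt\to0$. Thus
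$$u(r)\sim u(b)\sim u(n),\qquad q\sim p_n .\tag{7}$$
Since $u(r)\ge u(H_n^2)$ and $u$ is slowly varying,
$$q^kH_n\to\infty\quad\text{for every }k.\tag{8}$$
Put $\lambda=1+\mu(n)$. Then $\lambda\le1/u(n)=O(1/q)$, so (8) and $H_n\le b^2$ give
$$\lambda^2=o(q^2H_n),\qquad\lambda=o(qb).\tag{9}$$

### Step 2. The mean of the truncated count

A tilde refers to the model with noise $\tilde X_i=X_i\wedge b$, $i\ge1$. Let $\tilde p=\lim_j\tilde p_j$ and $\Delta_j=\tilde p_j-\tilde p$. The sequence $\Delta_j$ is nonnegative and nonincreasing.

For $x\le b$ we have $\tilde\pi_j(x)=\pi_{j\wedge s(x)}(x)$, where $s(x)=1+\lfloor b-x+\delta\rfloor^+$ satisfies $|x+s(x)-b|\le|\delta|+1$. By (3),
$$\tilde\pi_j(x)\le C\,u(j\wedge b)/u(x^+),\qquad\tilde p_j\le C\,u(j\wedge b).\tag{10}$$
By (4), $\tilde p=e^{O(1/b)}u(b)\,Eh(X\wedge b)$. By (3), $Eh(X)^2<\infty$, so the Cauchy–Schwarz inequality gives
$$0\le\kappa-Eh(X\wedge b)\le E[h(X);X>b]\le Cn^{-1/2}.$$
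Both $1/b$ and $n^{-1/2}$ are $o(b/n)$. Hence
$$\tilde p=q\,(1+o(b/n)).\tag{11}$$

Fix $\varepsilon\in(0,1)$ and let $j=\lceil\varepsilon r\rceil$. For each fixed $x$, eventually $\tilde\pi_j(x)=\pi_j(x)$. By (10), dominated convergence and (7), $\tilde p_j\sim\kappa u(j)\sim q$, so $\Delta_j=o(q)$. Also $\sum_{l<j}\tilde p_l\le C\varepsilon rq$ for large $n$, by (10) and Karamata's theorem. Letting $\varepsilon\downarrow0$ and using monotonicity,
$$\sum_{j\le m}\Delta_j=o(mq)\quad\text{uniformly in }m\ge r.\tag{12}$$

For $l>j>b$, the difference $\tilde p_j-\tilde p_l$ is the probability that $\tilde Y_l-\delta$ exceeds the $j-1$ preceding observations but not all earlier ones. This forces $X_{l-i}<0$ for all $1\le i\le j-b$, since otherwise $\tilde Y_{l-i}\ge l-j+b\ge\max_{k\le l-j}\tilde Y_k$. Thus $\Delta_j\le2^{-\lfloor j-b\rfloor}$ for $j>b$. Together with (9), (11) and (12), this gives
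$$E\tilde N_n=nq+o(qb).\tag{13}$$

### Step 3. Counts in a window

For $i\le n$, delete the $i$th observation from $(\tilde Y_j)$, keeping the other time labels. Let $I_j^{(i)}$, $j\ne i$, be the resulting δ-record indicators, and put
$$R_i(m)=\sum_{j=i+1}^{i+m}I_j^{(i)} .$$
These variables do not depend on $X_i$. Removing competitors can only create δ-records, so for $i<j<k$,
$$\tilde p\le EI_j^{(i)}\le\tilde p_{j-i},\qquad E[I_j^{(i)}I_k^{(i)}]\le EI_j^{(i)}\,\tilde p_{k-j}.\tag{14}$$
By (11), (12) and (14), uniformly in $i$ and $m\ge r$, we have $ER_i(m)\sim mq$ and
$$ER_i(m)^2\le ER_i(m)+2\sum_{j+l\le m}\tilde p_j\tilde p_l\le(1+o(1))\,m^2q^2 .$$
Here we used $rq\to\infty$, which follows from (8). Therefore
$$E(R_i(m)-mq)^2=o(m^2q^2)\quad\text{uniformly in }i\le n,\ m\ge r.\tag{15}$$

For short windows we need another bound. Given $\tilde X_j=x$, with $j>i$, the probability that $I_j^{(i)}=1$ is the product $\tilde\pi_j(x)$ with one factor omitted. After increasing $x$ to $x\vee x_0$, the omitted factor is at least $1/2$. So by (10) and (7),
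$$EI_j^{(i)}\le2E\tilde\pi_j(\tilde X\vee x_0)\le Cu(j\wedge b)\le Cu(i).$$
With (14), (10) and Karamata's theorem, this yields
$$ER_i(m)^2\le ER_i(m)\Big(1+2\sum_{l\le m}\tilde p_l\Big)\le C\,u(i)\,m^2u(m)\qquad(m\le b).\tag{16}$$

### Step 4. The effect of one observation

For integers $m\ge0$, define
$$U_i(m)=\#\{1\le l\le m:X_{i+l}>m-l+\delta\},\qquad W_i(m)=\min\{l\ge1:X_{i+m+l}\ge0\},$$
and $\eta_i(m)=1+U_i(m)+W_i(m)$. These do not depend on $X_i$. The variable $U_i(m)$ is a sum of independent indicators with total mean at most $C+\mu(m)$, and $P(W_i(m)>l)\le2^{-l}$. Hence
$$E\eta_i(m)^2\le C\lambda^2\qquad(m\le n).\tag{17}$$

In either the original or the truncated model, suppose the noise at time $i$ equals $x$, and let $m=\lfloor x^+\rfloor$. The definitions give two deterministic facts.

* **(A)** At most $U_i(m)$ δ-records occur in $(i,i+m]$.
* **(B)** The observation at time $i+m+W_i(m)$ is at least $i+m+1>i+x$. After that time, observation $i$ has no effect on the indicators.

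### Step 5. Linearizing the truncated count

Let $m_i=\lfloor\tilde X_i^+\rfloor$ and
$$Z=\tilde N_n+q\sum_{j\le n}\tilde X_j^+,\qquad Z^{(i)}=\sum_{j\le n,\ j\ne i}\big(I_j^{(i)}+q\tilde X_j^+\big).$$
By (A) and (B), deleting observation $i$ increases $\tilde N_n$ by $R_i(m_i\wedge(n-i))$, up to an error of at most $\eta_i(m_i)$. Thus
$$|Z-Z^{(i)}|\le|R_i(m_i)-qm_i|+R_i(m_i)\mathbf 1\{i>n-b\}+C\eta_i(m_i).$$

Condition on $X_i$. If $m_i\ge r$, use (15). If $m_i<r$, use (16) and $q^2\le Cu(i)u(m_i)$. By (6) and (7), uniformly in $i\le n$,
$$E(R_i(m_i)-qm_i)^2\le o(q^2H_n)+Cu(i)K(r)=o(u(i)\,qH_n).$$
In particular, $ER_i(m_i)^2\le Cq^2H_n$ for $i>n-b$. Since $\sum_{i\le n}u(i)=O(nq)$, the Efron–Stein inequality, (17) and (9) give
$$\operatorname{Var}Z\le o(nq^2H_n)+Cbq^2H_n+Cn\lambda^2=o(q^2b^2).$$
Put $\tilde T_n=\sum_{i\le n}\tilde X_i^+-n\mu(b)$. With (13), we obtain
$$\tilde N_n=q(n-\tilde T_n)+o_P(qb).\tag{18}$$

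### Step 6. Restoring the large values

Let $\mathcal L=\{i\le n:X_i>b\}$, so that $E|\mathcal L|\le1$. Put $J_n=\sum_{i\in\mathcal L}(X_i-b)$, so that $T_n=\tilde T_n+J_n$. For $i\in\mathcal L$, let $k_i=\lfloor X_i\rfloor$, and note that $k_i\ge m_i=\lfloor b\rfloor\ge r$.

Since $\theta=0$, there are integers $\ell=o(n)$ with $\ell\ge b$ and $n\bar F(\ell)\to0$. Let $\Omega_n$ be the event that

* each $i\in\mathcal L$ satisfies $X_i\le\ell$, $W_i(k_i)\le\ell$ and $i\le n-2\ell$;
* distinct points of $\mathcal L$ are more than $2\ell$ apart.

A union bound gives $P(\Omega_n^c)\le n\bar F(\ell)+2^{-\ell}+4\ell/n\to0$.

On $\Omega_n$, the intervals $[i,\,i+k_i+W_i(k_i)]$, $i\in\mathcal L$, are disjoint and lie in $[1,n]$. By (B), $I_j=\tilde I_j$ for all $j\le n$ outside them. In the interval starting at $i$, the original model has at most $\eta_i(k_i)$ δ-records, by (A). The truncated model has $R_i(k_i)-R_i(m_i)$ of them, up to an error of at most $\eta_i(k_i)+\eta_i(m_i)$, by (A) and (B). So on $\Omega_n$,
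$$|\tilde N_n-N_n-qJ_n|\le\sum_{i\in\mathcal L}D_i,$$
where
$$D_i=|R_i(k_i)-qX_i|+|R_i(m_i)-qb|+2\eta_i(k_i)+\eta_i(m_i).$$

By (15), (17) and (9), $E(D_i\mid X_i)=o(qX_i)$ uniformly on $\{b<X_i\le\ell\}$ and in $i$. Since $n\bar F(b)\le1$,
$$E\sum_{i\le n}\mathbf 1\{b<X_i\le\ell\}\frac{D_i}{qX_i}\to0 .$$
Thus $\tilde N_n-N_n=qJ_n+o_P(q(b+M_n))$. With (18), this proves the first form of (1).

For the second form, note that $E\tilde T_n^2\le b^2$ and $J_n\le|\mathcal L|M_n$. Hence $T_n=O_P(b+M_n)=o_P(n)$, and
$$\kappa ne^{-S_n/n}=nq\,e^{-T_n/n}=q(n-T_n)+o_P(q(b+M_n)).$$

### Step 7. Arbitrary normalizations

Work along the given subsequence. Since $M_n\le b+J_n$, both $N_n/q-n$ and $-T_n$ have the form $-(1+o_P(1))J_n+O_P(b)$. Either tightness assumption therefore implies
$$(1+o_P(1))J_n+A_n=O_P(b+B_n).$$
Now $P(J_n=0)\ge(1-1/n)^n\ge1/4$. It follows first that $A_n=O(b+B_n)$, and then that $J_n=O_P(b+B_n)$. By (1),
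$$N_n/q-n+T_n=o_P(b+B_n).$$

It remains to prove $b=O(B_n)$. If this fails, then $(T_n+A_n)/b\to0$ in probability along a further subsequence. Let $\varphi$ be the characteristic function of $X^+$. Then $|\varphi(t/b)|^{2n}\to1$, and hence $n(1-|\varphi(t/b)|^2)\to0$, uniformly for $t\in[0,1]$.

On the other hand, $|\varphi(t)|^2=E\cos t(X_1^+-X_2^+)$ and $P(X_2^+=0)\ge1/2$. Using $1-\frac{\sin y}y\ge\frac17(y^2\wedge1)$, we get
$$\int_0^1n\big(1-|\varphi(t/b)|^2\big)\,dt\ge\frac{nH(b)}{14\,b^2}=\frac1{14}.$$
This contradiction proves Theorem 2. ∎

## 4. The limit laws in Theorem 1

### Infinite variance

Suppose $E(X^+)^2=\infty$. By Theorem 2, $N_n$ has a nondegenerate limit under some affine normalization exactly when $S_n$ does. Since $\theta=0$ excludes $\alpha<1$, this happens exactly in cases (b) and (c). Theorem 2 also gives the limit $-Z_\alpha$.

Let $1<\alpha\le2$. Then $S_n-n\mu=O_P(b_n)$. Also $M_n=O_P(b_n)$, because
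$$n\bar F(tb_n)\le\frac{H(tb_n)}{t^2H(b_n)}\to t^{-\alpha}.$$
Since $p=\kappa e^{-\mu}$, formula (1) becomes
$$N_n=np\,e^{-(S_n-n\mu)/n}+o_P(b_n)=np-p(S_n-n\mu)+o_P(b_n).$$
This gives the remaining limits in (b) and (c).

If $(N_n-A_n)/\sqrt n$ were tight along a subsequence, Theorem 2 with $B_n=\sqrt n/q_n$ would give $q_n^2H(b_n)=O(1)$ along it. This contradicts (8).

### Finite variance

Suppose $E(X^+)^2<\infty$. To cover arbitrary $F$ and prove $\sigma^2>0$, we use Gordin's martingale approximation (see [12, Chapter 5]).

Let $V_n=\max_{1\le k<n}Y_k-n$, with $V_1=-\infty$. This is a Markov chain (compare [4]), and
$$V_{n+1}=(V_n\vee X_n)-1,\qquad I_n=\mathbf 1\{X_n>V_n+\delta\}.\tag{19}$$
Write $v'=(v\vee X)-1$. Started from $v$, the chain is $V_n\vee(v-n+1)$. Let $I_n^v\le I_n$ be its indicators, and put
$$g(v)=\sum_{n\ge1}E(I_n-I_n^v).$$

The two chains agree after the first $k\ge v^++1$ with $X_k\ge0$. So $0\le g(v)\le v^++3$. Moreover,
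$$0\le g(v)-g(v-1)\le\sum_nP(v-n+\delta<X\le v-n+1+\delta)\le1 .$$
Hence $|g(v')-g(v)|\le X^++3$. Conditioning on the first step shows that the partial sums $g_n$ of $g$ satisfy $g_n(v)=p_n-\bar F(v+\delta)+Eg_{n-1}(v')$. By monotone convergence,
$$E[g(v')-g(v)]=\bar F(v+\delta)-p .$$

Extend $(X_k)$ to $k\in\mathbb Z$, and let $V_n^*=\sup_{k<n}Y_k-n$. This is finite because $\mu<\infty$. The corresponding indicators $I_n^*$ equal $I_n$ for all large $n$, almost surely. The variables
$$d_n=I_n^*-p-g(V_{n+1}^*)+g(V_n^*)$$
are stationary, ergodic, square-integrable martingale differences. Since $g(V_n^*)$ is tight, $(N_n-np)/\sqrt n\Rightarrow N(0,\sigma^2)$ with $\sigma^2=Ed_1^2$.

Suppose $\sigma^2=0$. Then, almost surely, for every $m$,
$$\sum_{j\le m}(I_j^*-p)=g(V_{m+1}^*)-g(V_1^*).\tag{20}$$
Choose an interval $\mathcal J$ of positive $F$-measure whose length is less than $1$, and also less than $1-\delta$ if $\delta<1$. Choose $a>0$ with $\mathcal J\subset[-a,a]$ and $P(V_1^*\le a)>0$. For every $m$, the event
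$$\{V_1^*\le a,\quad X_1\ge\dots\ge X_m,\quad X_1,\dots,X_m\in\mathcal J\}$$
has positive probability. On this event $V_{m+1}^*\le a$. For $2a+2\le j\le m$, the maximum before time $j$ is $Y_{j-1}$, so
$$I_j^*=\mathbf 1\{Y_j-Y_{j-1}>\delta\}=\mathbf 1\{\delta<1\}.$$
By (20), $m\,|\mathbf 1\{\delta<1\}-p|$ is bounded in $m$. This contradicts $0<p\le p_2<1$.

This proves Theorem 1, apart from the law of large numbers, which is included in §5.1.

## 5. The case θ ≤ 1

We use the moment method of Darling and Kac [6]. Put $a_n=EN_n$.

Under the hypothesis of Theorem 3(ii), define
$$w(t)=e^{-t}/u(e^t),\qquad\nu(A)=E[X;\ X>1,\ \log X\in A].$$
Since $(\log w)'(t)=(\beta+o(1))/t$ almost everywhere, $w$ is regularly varying of index $\beta$. Integration by parts gives $\nu((t,t+1])\to1$ as $t\to\infty$. Note that $1/u(x)=x\,w(\log x)$.

### 5.1. The cases 0 ≤ θ < 1 and β ≤ −1

We claim the following.

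* **(P1)** $a_n\to\infty$, and $a_n$ is regularly varying of index $1-\theta$.
* **(P2)** $E[\pi_m(X);|X|>m^\gamma]=o(p_m)$ for every $\gamma\in(0,1)$.
* **(P3)** $\lim_{\varepsilon\downarrow0}\limsup_na_{\lfloor n^\varepsilon\rfloor}/a_n=0$.

For $\theta<1$, these follow from (3), (5) and Karamata's theorem.

Let $\beta\le-1$. Put $L=\log m$ and $\kappa(y)=E[h(X);|X|\le y]$. By (4),
$$E[\pi_m(X);|X|\le m^\gamma]\sim u(m)\,\kappa(m^\gamma).$$
Since $h(x)\sim xw(\log x)$, we have $\kappa(m^\gamma)\ge C^{-1}\int_{t_0}^{\gamma L}w$ for a fixed large $t_0$ and all large $m$. By (3), the remaining ranges contribute to $p_m$ as follows:

* $X<-m^\gamma$ contributes $o(u(m))$;
* $m^\gamma<X\le m$ contributes at most $Cu(m)\int_{(\gamma L,L]}w\,d\nu=O(u(m)Lw(L))$;
* $X>m$ contributes at most $\bar F(m)\sim u(m)w(L)$.

For $\beta\le-1$, Karamata's theorem gives $tw(t)=o(\int_{t_0}^tw)$. This proves (P2), and shows that $p_m\sim u(m)\kappa(m^\gamma)$ for every $\gamma\in(0,1)$.

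Consequently the monotone function $t\mapsto\kappa(e^t)$ is slowly varying. Thus $mp_m$ is asymptotic to a regularly varying function of $\log m$ of index $-\beta$. Summing, $a_n$ is asymptotic to a regularly varying function of $\log n$ of index $1-\beta>0$. This proves (P1) and (P3).

Now fix $k$ and $\varepsilon\in(0,1)$. In the lower bound of Lemma 5, restrict all $\xi_i$, $i\ge1$, to $|\xi_i|\le n^{\varepsilon/2}$. If all $m_i\in(n^\varepsilon,n]$, the indicators there equal $1$ for large $n$. By (P2),
$$E[I_{n_1}\cdots I_{n_k}]\sim p_{m_1}\cdots p_{m_k}$$
uniformly over such tuples. On either side, the other tuples contribute at most $k\,a_{\lfloor n^\varepsilon\rfloor}a_n^{k-1}$ in total. By (P3),
$$E\binom{N_n}k=\sum_{m_1+\dots+m_k\le n}p_{m_1}\cdots p_{m_k}+o(a_n^k)\sim\frac{\Gamma(2-\theta)^k}{\Gamma(1+k(1-\theta))}\,a_n^k .$$
The last step is Karamata's Tauberian theorem applied to $(\sum_mp_ms^m)^k$, using (P1).

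Since $a_n\to\infty$, the moments of $N_n/a_n$ converge to $k!\,\Gamma(2-\theta)^k/\Gamma(1+k(1-\theta))$. These are at most $C^kk!$, so they determine a law. It is the point mass at $1$ for $\theta=0$, the Mittag-Leffler law for $0<\theta<1$, and $\mathrm{Exp}(1)$ for $\theta=1$.

For $\theta=0$ we have $a_n\sim np_n$, so Theorem 1 is now proved. So are Theorem 3(i) and the first part of 3(ii).

### 5.2. The case β > −1

Let $L=\log n$. For fixed $a\in\mathbb R$, put
$$Q_n(x',x)=\sum_{m\le n}\pi_m(x)\mathbf 1\{x+m>x'+a\},\qquad\mathcal G(r,s)=s^\beta\int_{r\vee s}^1t^{-\beta}\,dt .$$
Write $\mathcal G$ also for the integral operator on $[0,1]$ with this kernel. With $\xi_i$ as in Lemma 5, we claim that
$$L^{-2k}\,E\prod_{i=1}^kQ_n(\xi_{i-1},\xi_i)\to(\mathcal G^k1)(0).\tag{21}$$

First we bound $Q_n(x',x)$ by $Q_n(x):=Q_n(-\infty,x)$. Choose $\gamma$ with $\max(0,-\beta)<\gamma<1$. For $e\le x\le n$, (3) and Potter's bounds give
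$$Q_n(x)\le Cx\,w(\log x)\int_{\log x}^{\log 2n}\frac{dt}{w(t)}\le CxL\,(L/\log x)^\gamma .$$
For $x<e$ use $Q_n(x)\le Q_n(e)\le CL^{1+\gamma}$, and for $x>n$ use $Q_n(x)\le n$. The $\nu$-measure of unit intervals is bounded. Hence $EQ_n(X)\le CL^2$ and, for $0<\varepsilon<1/2$,
$$\limsup_nL^{-2}E\big[Q_n(X);X\notin[n^\varepsilon,n^{1-\varepsilon}]\big]\le C\varepsilon^{1-\gamma}.$$
By independence, restricting $\xi_1,\dots,\xi_k$ to $[n^\varepsilon,n^{1-\varepsilon}]$ changes the left side of (21) by at most $C_k\varepsilon^{1-\gamma}+o(1)$.

Next, uniformly for $r,s\in[\varepsilon,1-\varepsilon]$, (2) and the uniform convergence theorem for $w$ give
$$Q_n(n^r,n^s)\sim n^sw(sL)\int_{(r\vee s)L}^L\frac{dt}{w(t)}\sim n^sL\,\mathcal G(r,s).$$
Likewise $Q_n(-\infty,n^s)\sim n^sL\,\mathcal G(0,s)$. The image of $\nu/L$ under $t\mapsto t/L$ converges weakly to Lebesgue measure on $[\varepsilon,1-\varepsilon]$. So the restricted expression converges to
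$$\int_{[\varepsilon,1-\varepsilon]^k}\prod_{i=1}^k\mathcal G(s_{i-1},s_i)\,ds_1\cdots ds_k,\qquad s_0=0 .$$
Letting $\varepsilon\downarrow0$ proves (21).

By Lemma 5, $E\binom{N_n}k$ is at most the expectation in (21) with $a=\delta$. It is at least that expectation with $a=\delta^+$ and with $\lfloor n/k\rfloor$ in place of $n$. Therefore
$$E(N_n/L^2)^k\to k!\,(\mathcal G^k1)(0).$$

Direct integration gives
$$\int_0^1\mathcal G(r,s)\,s^{2j}\,ds=\frac{1-r^{2j+2}}{(2j+2)(2j+d)} .\tag{22}$$
Thus $\mathcal G$ has norm $1/(2d)$ on bounded functions. The limiting moments therefore determine the law of a variable $\tau$, we have $N_n/L^2\Rightarrow\tau$, and $Ee^{-z\tau}=\sum_k(-z)^k(\mathcal G^k1)(0)$ for $|z|<2d$.

By (22), the function $\psi(r)=\Psi(zr^2)$ satisfies $\psi+z\mathcal G\psi=\Psi(z)$. Hence $\psi=\Psi(z)\sum_k(-z)^k\mathcal G^k1$. At $r=0$ this reads $1=\Psi(z)Ee^{-z\tau}$, and analytic continuation extends the identity to all $z\ge0$. This proves Theorem 3(ii). ∎

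## 6. The case θ > 1

We use the chain (19) and write $\rho=\theta/(\theta-1)$.

**Occupation bound.** For $v\ge0$,
$$P(V_n\le v)=\prod_{j=1}^{n-1}F(v+j)\le\pi_n(v+1+|\delta|).\tag{23}$$
By (3) and Karamata's theorem, $\sum_nP(V_n\le v)\le C(v+1)$. In particular, $V_n\to\infty$ almost surely.

For integers $k\ge1$, the product formula gives $P(V_n\le k-1)\ge F(k)P(V_n\le k)$. Hence
$$\sum_nP(k-1<V_n\le k)\le C(k+1)\bar F(k)\le C.\tag{24}$$

**A martingale.** For $v\ge0$, put
$$\Phi(v)=u(v)\int_0^v\frac{\bar F(x)^2}{u(x)}\,dx,\qquad\phi=\Phi-\bar F,\qquad f(v)=\int_0^v\phi ,$$
and set $f=0$ on $[-\infty,0]$. By Karamata's theorem, $\Phi(v)\sim\theta^2/((\theta-1)v)$. So $\phi(v)\sim\rho/v$ and $f(v)\sim\rho\log v$.

Almost everywhere, $\Phi'=-\bar F\phi$, which is $O(v^{-2})$. Therefore, for $v\ge0$,
$$E[f(v\vee X)-f(v)]=\int_v^\infty\phi\bar F=\Phi(v).$$
For $v\ge1$, it follows that
$$E[f(v')-f(v)]=\Phi(v)-\int_{v-1}^v\phi+O(v^{-2})=\int_{v-1}^v\bar F+O(v^{-2}).$$

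Let $\chi(v)=\bar F(v+\delta)-E[f(v')-f(v)]$. This function is bounded, and for $v\ge1$,
$$|\chi(v)|\le\bar F(v-|\delta|-1)-\bar F(v+|\delta|)+Cv^{-2}.$$
By telescoping, $\sum_{k\ge1}\sup_{(k-1,k]}|\chi|<\infty$. So (23) and (24) give $E\sum_n|\chi(V_n)|<\infty$.

The variables $d_j=I_j-f(V_{j+1})+f(V_j)-\chi(V_j)$ are martingale differences, and
$$N_n=f(V_{n+1})+\sum_{j\le n}d_j+\sum_{j\le n}\chi(V_j).$$

For $t\ge1$ we have $P(V_{n+1}>tn)\le n\bar F(tn)\le C/t$. For $1\le t\le n$, (23), (3) and Potter's bounds give $P(V_{n+1}\le n/t)\le Cu(n)/u(n/t)\le C/t$. Since $|\phi(v)|\le C/(1+v)$, these bounds imply $E|f(V_{n+1})-f(n)|=O(1)$. Hence
$$EN_n=f(n)+O(1)\sim\rho\log n,\qquad E\Big|N_n-EN_n-\sum_{j\le n}d_j\Big|=O(1).\tag{25}$$

**Conditional moments.** Condition on $V_j=v$ and let $v\to\infty$. There are three cases.

* If $X_j\le v-|\delta|$, then $d_j=O(1/v)$.
* If $v-|\delta|<X_j\le v+|\delta|$, an event of probability $o(1/v)$, then $d_j=O(1)$.
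* If $X_j>v+|\delta|$, then $d_j=1+o(1)-(\rho+o(1))\log(X_j/v)$, uniformly in $X_j$.

In the last case, the conditional law of $\log(X_j/v)$ converges to $\mathrm{Exp}(1)$ with all moments, because $\bar F(x)\sim\theta/x$. Therefore
$$E(d_j^2\mid V_j=v)\sim(1-2\rho+2\rho^2)\,\bar F(v+\delta).$$
The same cases show that $E(d_j^2+|d_j|^3\mid V_j=v)\le C\bar F(v+\delta)$ for large $v$. This bound extends to all $v$, since for $v$ bounded above the left side is bounded and $\bar F(v+\delta)$ is bounded away from $0$. Thus
$$\sum_{j\le n}E(d_j^2+|d_j|^3)\le C\,EN_n=O(\log n).$$
This gives Lindeberg's condition for $s_n=\sqrt{\log n}$. With (25), it also gives $N_n/\log n\to\rho$ in probability.

The compensator $\Lambda_n=\sum_{j\le n}\bar F(V_j+\delta)$ of $N_n$ satisfies $E(N_n-\Lambda_n)^2\le EN_n$. So $\Lambda_n/\log n\to\rho$ in probability as well. Since $V_j\to\infty$ almost surely,
$$\frac1{\log n}\sum_{j\le n}E(d_j^2\mid\mathcal F_{j-1})\to\rho(1-2\rho+2\rho^2)=\frac{\theta(\theta^2+1)}{(\theta-1)^3}$$
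in probability. The martingale central limit theorem and (25) prove Theorem 3(iii). ∎

## References

1. R. Ballerini and S. Resnick, Records from improving populations, *J. Appl. Probab.* 22 (1985), 487–502.
2. R. Ballerini and S. Resnick, Records in the presence of a linear trend, *Adv. Appl. Probab.* 19 (1987), 801–828.
3. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
4. K. Borovkov, On records and related processes for sequences with trends, *J. Appl. Probab.* 36 (1999), 668–681.
5. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
6. D. A. Darling and M. Kac, On occupation times for Markoff processes, *Trans. Amer. Math. Soc.* 84 (1957), 444–458.
7. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
8. J. Franke, G. Wergen and J. Krug, Records and sequences of records from random variables with a linear trend, *J. Stat. Mech.* (2010), P10013.
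9. R. Gouet, M. Lafuente, F. J. López and G. Sanz, Exact and asymptotic properties of δ-records in the linear drift model, *J. Stat. Mech.* (2020), doi:10.1088/1742-5468/abb4dc; arXiv:2006.05458.
10. R. Gouet, F. J. López and G. Sanz, Records from stationary observations subject to a random trend, *Adv. Appl. Probab.* 47 (2015), 1175–1189.
11. L. de Haan and E. Verkade, On extreme-value theory in the presence of a trend, *J. Appl. Probab.* 24 (1987), 62–76.
12. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
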